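\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mat}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Zr}{Z^{\bullet}}

\title[Jucys-Murphy elements with a Jack parameter]{On Jucys-Murphy elements with a Jack parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~F\'eray found an induction relation for the class expansion of complete functions
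in Jucys-Murphy elements, in the symmetric group algebra and in the Hecke algebra
of $(S_{2n},H_n)$. He suggested that combinatorial constructions should also exist
for other values of the Jack parameter $\alpha$.
We consider arbitrary weighted sums of transpositions, acting on matchings or on any set
lying above matchings. We find all the weights for which every symmetric function,
evaluated in the monotone order, has the class expansion prescribed by Jack polynomials.
Such weights exist for every $\alpha$. We then prove that, for $n\geq 6$, the operators can
be chosen to commute if and only if $\alpha$ is $1/2$, $1$ or $2$.
This disproves a conjecture of X.~Coulter and N.~Do.
We also give a closed formula for the subleading term, for all symmetric functions and all $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Jucys-Murphy elements $J_i=(1\ i)+\dots+(i-1\ i)$ commute, and any symmetric function $F$
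of $J_1,\dots,J_n$ is a linear combination of conjugacy classes of $S_n$ \cite{Jucys,Murphy}.
The odd-indexed elements of $S_{2n}$ play the same role for the double cosets of the
hyperoctahedral group $H_n$ \cite{ZinnJustin,Matsumoto}.
When $F$ is a complete function $h_k$, these two expansions describe the unitary and
the orthogonal Weingarten functions.

Both are special cases of a problem on Jack polynomials.
Let $\theta_\mu(\lambda)$ be the coefficient of $p_\mu$ in $J^{(\alpha)}_\lambda$, and let $A_\lambda$
be the multiset of $\alpha$-contents of $\lambda$. One defines numbers $a^F_\mu$ by
\begin{equation}\label{EqDefA}
F(A_\lambda)=\sum_{\mu\vdash n}a^F_\mu\,\theta_\mu(\lambda)\qquad\text{for all }\lambda\vdash n.
\end{equation}
Conjugacy classes correspond to $\alpha=1$ and double cosets to $\alpha=2$.
The definition involves no group, and one would like to know what replaces the elements $J_i$
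for other values of $\alpha$.

\subsection{Previous and new results}
Following work of M.~Lassalle \cite{Lassalle}, V.~F\'eray \cite[Theorems 2.6 and 3.5]{Feray} proved,
for $\alpha=1$ and $\alpha=2$, the relation
\begin{multline}\label{EqFeray}
a^{h_k}_{\rho\cup(m)}=\delta_{m,1}\,a^{h_k}_\rho
+\sum_{\substack{r+s=m\\ r,s\geq1}}a^{h_{k-1}}_{\rho\cup(r,s)}
+(\alpha-1)(m-1)\,a^{h_{k-1}}_{\rho\cup(m)}\\
+\alpha\sum_{i}\rho_i\,a^{h_{k-1}}_{\rho\setminus\rho_i\cup(\rho_i+m)}.
\end{multline}
His proof follows the effect of each transposition of the last Jucys-Murphy element.
He asked for a treatment of a whole basis of symmetric functions,
conjectured \eqref{EqFeray} for all $\alpha$, and viewed this conjecture as evidence
for a combinatorial construction at every $\alpha$.

The relations themselves are now well understood.
The conjecture was proved by V.~Bonzom, G.~Chapuy and M.~Do\l\k{e}ga \cite{BCD}.
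Chapuy and Do\l\k{e}ga \cite{CD} had obtained equations, and positivity in $b=\alpha-1$, for
all multiplicative weights $\prod_i G(x_i)$. For rational $G$, N.~Chidambaram, M.~Do\l\k{e}ga and K.~Osuga
\cite{CDO} decoupled these equations into constraints which generalize \eqref{EqFeray}.
The operator behind them is the Lax operator of M.~Nazarov and E.~Sklyanin \cite{NS},
which was diagonalized by R.~Mickler and A.~Moll \cite{MM}.

The elements are much less understood. X.~Coulter and N.~Do \cite{CoDo} introduced
operators $\mathcal J_i$ on matchings, which are sums of transpositions with weights $1$ and $b$.
They related them to the coefficients $a_\mu^{h_k}$, and conjectured that they commute on the
space that they generate from the trivial matching, with the $\alpha$-contents of standard tableaux as
eigenvalues. They checked this by computer for $n\leq5$.

We settle the question for all weighted sums of transpositions. The weights are arbitrary real numbers,
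and they may depend on any extra data attached to a matching, such as an orientation or the list of
the previous moves. We only ask that symmetric functions of the first $k$ operators, with the factors
written in the monotone order, have the expansion $a^F_\mu$, for each $k\le n$.
We call such a family a \emph{Jucys-Murphy system}. Our results are the following.
\begin{itemize}
\item A family is a Jucys-Murphy system if and only if its weights add up to the
coefficients of \eqref{EqFeray} (Theorem~\ref{ThmWeights}).
Thus F\'eray's argument extends to all $F$ and all $\alpha$, and his coefficients are the only possible ones.
\item For $n\geq6$, a \emph{commutative} Jucys-Murphy system exists if and only if
$\alpha\in\{1/2,1,2\}$ (Theorem~\ref{ThmThree}). This is our main result.
\item For $n\geq 6$, the operators of Coulter and Do fail to commute on the space in their conjecture
for every $b\neq1$ (Corollary~\ref{CorCoDo}). Several other parts of that conjecture
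are true (Proposition~\ref{PropSurvive}).
\end{itemize}
We also extend F\'eray's formula for the subleading term from $F=h_k$ and $\alpha=2$ to all $F$ and
all $\alpha$ (Theorem~\ref{ThmSub}).

\subsection{Organization of the paper}
Section~\ref{SectInd} contains the induction relation for a general symmetric function
and the subleading term. In section~\ref{SectMatch}, we define and characterize
Jucys-Murphy systems. Section~\ref{SectComm} deals with their commutativity.

\section{Induction relations}\label{SectInd}

\subsection{Definitions and notations}
We fix a real number $\alpha>0$ and set $b=\alpha-1$.
For a partition $\mu$, we put $\|\mu\|=|\mu|-\ell(\mu)$. We write $\mu\nearrow\lambda$ when $\lambda$ is
obtained by adding a box to $\mu$.
The box in row $i$ and column $j$ has content $\alpha(j-1)-(i-1)$.
We denote by $c(\lambda)$ the sum of the contents of $\lambda$, and by $c(\lambda/\mu)$ the content of the added box.
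The boxes which can be added to a diagram have distinct contents, and their number exceeds by one the
number of removable boxes.

We use three classical facts on Jack polynomials \cite{Stanley}, \cite[Chapter VI]{Macdonald},
in which $\partial_r$ stands for $\partial/\partial p_r$.
\begin{itemize}
\item The $J^{(\alpha)}_\lambda$ form an orthogonal basis for the scalar product
$\langle p_\mu,p_\nu\rangle=\delta_{\mu,\nu}z_\mu\alpha^{\ell(\mu)}$, and $\theta_{(1^n)}(\lambda)=1$.
\item $J^{(\alpha)}_\lambda$ is an eigenvector, with eigenvalue $c(\lambda)$, of
\[\frac12\sum_{r,s\geq1}\big((r+s)p_rp_s\partial_{r+s}+\alpha rs\,p_{r+s}\partial_r\partial_s\big)
+b\sum_{r\geq1}\binom r2p_r\partial_r.\]
\item (Pieri rule) $\partial_1J^{(\alpha)}_\lambda=\sum_{\mu\nearrow\lambda}t_{\mu\lambda}J^{(\alpha)}_\mu$,
with all $t_{\mu\lambda}>0$.
\end{itemize}

Let $Z_n$ be the space of real functions on partitions of $n$, and let $\delta_n\in Z_n$ be the indicator of $(1^n)$.
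Define $E_\lambda\in Z_n$ by $p_\mu=\sum_\lambda E_\lambda(\mu)J^{(\alpha)}_\lambda$.
Equation \eqref{EqDefA} says that the function $a^F_n:\mu\mapsto a^F_\mu$ is
\[a^F_n=\sum_{\lambda\vdash n}F(A_\lambda)E_\lambda.\]

A \emph{rooted partition} of $n$ is a pair $(\rho;m)$, with $m\geq1$ and $\rho\vdash n-m$.
Let $\Zr_n$ be the space of real functions on them (so $\Zr_0=0$). We need the maps
\begin{align*}
\iota&:Z_{n-1}\to\Zr_n, & \iota f(\rho;m)&=\delta_{m,1}f(\rho),\\
\kappa&:Z_n\to\Zr_n, & \kappa f(\rho;m)&=f(\rho\cup(m)),\\
\tau&:\Zr_n\to Z_n, & \tau\varphi(\mu)&=\textstyle\sum_i\mu_i\,\varphi(\mu\setminus\mu_i;\mu_i),
\end{align*}
and the operator $L$ on $\Zr_n$ given by
\begin{multline}\label{EqL}
L\varphi(\rho;m)=\sum_{r=1}^{m-1}\varphi(\rho\cup(r);m-r)+b(m-1)\,\varphi(\rho;m)\\
+\alpha\sum_i\rho_i\,\varphi(\rho\setminus\rho_i;m+\rho_i).
\end{multline}
The three kinds of terms are called \emph{cuts}, \emph{twists} and \emph{joins}.
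Up to transposition, $L$ is the Lax operator of \cite{NS}. Finally, we define $D$ on $Z_n$ by
\begin{multline}\label{EqD}
Df(\mu)=\sum_i\frac{\mu_i}2\sum_{r=1}^{\mu_i-1}f(\mu\setminus\mu_i\cup(r,\mu_i-r))
+b\sum_i\binom{\mu_i}2f(\mu)\\
+\alpha\sum_{i<j}\mu_i\mu_j\,f(\mu\setminus(\mu_i,\mu_j)\cup(\mu_i+\mu_j)).
\end{multline}

We put on $Z_n$ the scalar product with weights $1/(z_\mu\alpha^{\ell(\mu)})$, and on $\Zr_n$ the one
with weights $1/(z_\rho\alpha^{\ell(\rho)})$. The adjoint of $\kappa$ is then $\alpha\tau$.
The three facts above say that the $E_\lambda$ form an orthogonal basis of $Z_n$, and that
\begin{equation}\label{EqJack}
\sum_{\lambda\vdash n}E_\lambda=\delta_n,\qquad DE_\lambda=c(\lambda)E_\lambda,\qquad
\tau\iota E_\mu=\sum_{\lambda:\,\mu\nearrow\lambda}t_{\mu\lambda}E_\lambda.
\end{equation}

\subsection{A relation for all symmetric functions}
\begin{theorem}\label{ThmInd}
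Let $F$ be a symmetric function, and write
$F(x_1,\dots,x_n)=\sum_jx_n^jF_j(x_1,\dots,x_{n-1})$ with $F_j$ symmetric.
For any rooted partition $(\rho;m)$ of $n$, one has
\[a^F_{\rho\cup(m)}=\sum_{j\geq0}\big(L^j\iota\,a_{n-1}^{F_j}\big)(\rho;m).\]
\end{theorem}

Let $G(u)=1+g_1u+g_2u^2+\cdots$, where $g_j$ is an indeterminate of degree $j$, and put $g_0=1$.
We write $a^G$ for the coefficients attached to
$\prod_iG(x_i)=\sum_\nu g_{\nu_1}g_{\nu_2}\cdots\,m_\nu$.
The monomial functions $m_\nu$ form a basis, so the theorem is equivalent to
\begin{equation}\label{EqIndG}
\kappa\,a^G_n=G(L)\,\iota\,a^G_{n-1}.
\end{equation}
For $G(u)=1/(1-zu)$, this reads $(1-zL)\kappa a^G_n=\iota a^G_{n-1}$, which is \eqref{EqFeray}.
For $G(u)=1+zu$, an immediate induction gives the formula of Jucys,
\begin{equation}\label{EqJucys}
a^{1+zu}_\mu=z^{\|\mu\|}.
\end{equation}

We do not claim Theorem~\ref{ThmInd} as new: it is a reformulation of the equations of \cite{CD,CDO}.
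Likewise, the next proposition is essentially the spectral theorem of \cite{NS,MM}.
We give a short proof which uses only \eqref{EqJack}.
The idea of playing $D$ against the Pieri rule comes from \cite{Lassalle,CD}.

\begin{proposition}\label{PropSpec}
For $n\geq1$, the space $\Zr_n$ has an orthogonal basis $(\psi_{\mu\lambda})$, indexed by the pairs
$\mu\nearrow\lambda$ with $\lambda\vdash n$, such that
\begin{align*}
L\psi_{\mu\lambda}&=c(\lambda/\mu)\psi_{\mu\lambda}, & \tau\psi_{\mu\lambda}&=t_{\mu\lambda}E_\lambda,\\
\iota E_\mu&=\sum_\lambda\psi_{\mu\lambda}, & \kappa E_\lambda&=\sum_\mu\psi_{\mu\lambda}.
\end{align*}
\end{proposition}

\begin{proof}
Put $R\varphi(\rho)=\varphi(\rho;1)$ and $S\varphi(\rho;m)=\varphi(\rho;m+1)$.
The pair $(R,S)$ identifies $\Zr_n$ with the orthogonal sum $Z_{n-1}\oplus\Zr_{n-1}$,
and \eqref{EqL} gives
\begin{equation}\label{EqBlock}
RL=\alpha\tau S,\qquad SL=\kappa R+(L+b)S.
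\end{equation}
Define inductively an operator $\Delta$ on $\Zr_n$ by
\[R(\Delta-L)=DR,\qquad S(\Delta-L)=\Delta S.\]
The operator $D$ is self-adjoint by \eqref{EqJack}. By induction on $n$, so are $L$ and $\Delta$.

We first check that $\Delta\kappa=\kappa D$. Iterating the definition, we get
\[\Delta\varphi(\rho;m)=\sum_{j=0}^{m-1}(LS^j\varphi)(\rho;m-j)+(DRS^{m-1}\varphi)(\rho).\]
Take $\varphi=\kappa f$. The last term consists of the terms of $Df(\rho\cup(m))$ which do not involve the part $m$.
The sum over $j$ is equal to
\[\sum_{r=1}^{m-1}(m-r)f(\rho\cup(r,m-r))+b\binom m2f(\rho\cup(m))
+\alpha m\sum_i\rho_if(\rho\setminus\rho_i\cup(\rho_i+m)).\]
By symmetry, the factor $m-r$ may be replaced by $m/2$, and we find the other terms of \eqref{EqD}.
Hence $\Delta\kappa=\kappa D$ and, taking adjoints, $\tau\Delta=D\tau$.

We now prove the proposition by induction, together with the identity
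$\Delta\psi_{\mu\lambda}=c(\lambda)\psi_{\mu\lambda}$.
For $\mu\vdash n-1$, let $V_\mu\subset\Zr_{n-1}$ be the span of the $\psi_{\nu\mu}$ (it is zero if $n=1$), and let
\[W_\mu=\{\varphi\in\Zr_n:\ R\varphi\in\RR E_\mu,\ S\varphi\in V_\mu\}.\]
The space $\Zr_n$ is the orthogonal sum of the $W_\mu$, and $\dim W_\mu$ is the number of boxes which can be
added to $\mu$. By \eqref{EqBlock} and the induction hypothesis, $W_\mu$ is stable under $L$, and
$\Delta-L$ acts on it as the scalar $c(\mu)$.

The vector $\iota E_\mu$ lies in $W_\mu$. Write it as $\sum_x\psi_x$, where $\psi_x\in W_\mu$ and $L\psi_x=x\psi_x$.
Then $\Delta\psi_x=(c(\mu)+x)\psi_x$, and therefore $D\tau\psi_x=(c(\mu)+x)\tau\psi_x$.
The last identity of \eqref{EqJack} also decomposes $\tau\iota E_\mu$ into eigenvectors of $D$ with distinct eigenvalues.
Comparing the two decompositions, we get $\tau\psi_x=t_{\mu\lambda}E_\lambda\neq0$ for $x=c(\lambda/\mu)$.
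Call this vector $\psi_{\mu\lambda}$. For fixed $\mu$, these vectors are non-zero and orthogonal,
and their number is $\dim W_\mu$. So they form a basis of $W_\mu$, and all the other $\psi_x$ vanish.

It remains to expand $\kappa E_\lambda$. If $\lambda'\neq\lambda$, then
$\langle\kappa E_\lambda,\psi_{\mu\lambda'}\rangle=\alpha t_{\mu\lambda'}\langle E_\lambda,E_{\lambda'}\rangle=0$.
Thus $\kappa E_\lambda$ is a combination of the $\psi_{\mu\lambda}$. All its coefficients are $1$, because
\[\sum_\lambda\kappa E_\lambda=\kappa\delta_n=\iota\delta_{n-1}=\sum_{\mu\nearrow\lambda}\psi_{\mu\lambda}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmInd}]
By the proposition,
\[\sum_jL^j\iota a^{F_j}_{n-1}
=\sum_{\mu\nearrow\lambda}\sum_jc(\lambda/\mu)^jF_j(A_\mu)\,\psi_{\mu\lambda}
=\sum_{\mu\nearrow\lambda}F(A_\lambda)\,\psi_{\mu\lambda}=\kappa a^F_n.\qedhere\]
\end{proof}

\begin{example}\label{ExTwo}
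The rooted partitions of $2$ are $((1);1)$ and $(\emptyset;2)$, and the matrix of $L$ is
$\left(\begin{smallmatrix}0&\alpha\\1&b\end{smallmatrix}\right)$. Hence $L^2=bL+\alpha$ on $\Zr_2$, and
\[a^G_{(1,1)}=1+\alpha g_2+\alpha b\,g_3+\cdots,\qquad a^G_{(2)}=g_1+b\,g_2+(\alpha+b^2)g_3+\cdots.\]
\end{example}

\subsection{Subleading term}\label{SubsectSub}
Give to a cut, a twist and a join the \emph{costs} $0$, $1$ and $2$.
A step of cost $e$ changes $\|\rho\cup(m)\|$ by $e-1$.
Iterating \eqref{EqIndG}, we write $a^G_\mu$ as a sum over sequences of steps.
Each sequence contributes in a degree equal to its length, which is $\|\mu\|$ plus its total cost.
In particular, $a^G_\mu$ has no component of degree smaller than $\|\mu\|$.

\begin{theorem}\label{ThmSub}
For $m\geq1$, put
\[T_m=\frac1m\,[u^{m-1}]\,G(u)^m,\qquad
U_m=\frac12\,[u^{m-2}]\,\frac{G''(u)\,G(u)^m}{G(u)-uG'(u)}.\]
The components of $a^G_\mu$ of degrees $\|\mu\|$ and $\|\mu\|+1$ are respectively
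\[T_\mu:=\prod_iT_{\mu_i}\qquad\text{and}\qquad(\alpha-1)\sum_iU_{\mu_i}\prod_{j\neq i}T_{\mu_j}.\]
\end{theorem}

\begin{proof}
These components involve no join and at most one twist.
Without joins, the contribution of $(\rho;m)$ to \eqref{EqIndG} comes from cuts which remove successive parts
$r_1,\dots,r_d$ of sum $m-1$. With no twist, the weight is $g_d$.
A twist just before the $i$-th cut has weight $b(r_i+\dots+r_d)$, so that the total weight with one twist is
$b\,g_{d+1}\sum_jjr_j$. None of these weights depends on $\rho$.
By induction on $|\mu|$, the two components have the announced form, with $T_m$ and $U_m$ defined by
\begin{align*}
T_m&=\sum_{d\geq0}\ \sum_{r_1+\dots+r_d=m-1}g_d\,T_{r_1}\cdots T_{r_d},\\
U_m&=\sum_{d\geq1}\ \sum_{r_1+\dots+r_d=m-1}
\Big(g_d\sum_iU_{r_i}\prod_{j\neq i}T_{r_j}+g_{d+1}\Big(\sum_jjr_j\Big)T_{r_1}\cdots T_{r_d}\Big).
\end{align*}
By symmetry, $\sum_jjr_j$ may be replaced by $\binom{d+1}2r_1$.
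The series $T=\sum T_mz^m$ and $U=\sum U_mz^m$ thus satisfy
\[T=zG(T),\qquad U=zG'(T)\,U+\tfrac12z^2\,T'\,G''(T).\]
The first equation gives $T_m$ by Lagrange inversion. Using $z=T/G(T)$, the second one becomes
\[U=\frac{T'}2\cdot\frac{T^2\,G''(T)}{G(T)\,\big(G(T)-TG'(T)\big)}.\]
The change of variable $u=T(z)$ in the residue of $Uz^{-m-1}dz$ gives $U_m$.
\end{proof}

\begin{remark}
The leading term is known \cite{MN,Matsumoto,DF}.
For $G(u)=1/(1-u)$, we find
\[U_m=[u^{m-2}]\frac1{(1-u)^{m+1}(1-2u)}=4^{m-1}-\binom{2m-1}{m-1},\]
the total area under Dyck paths of semilength $m-1$. At $\alpha=2$, this is \cite[Theorem 3.13]{Feray}.
For some rational weights $G$, all orders are governed by the refined topological recursion \cite{CDO2}.
\end{remark}

\section{Analogs on matchings}\label{SectMatch}

\subsection{Matchings and moves}
Let $\Mat_n$ be the set of perfect matchings of $\{1,\bar1,\dots,n,\bar n\}$.
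As in \cite{Feray}, we draw the pairs of a matching $\m$ as dashed edges, and we add a solid edge
between $i$ and $\bar i$ for each index $i$. We obtain a union of \emph{loops}.
The size of a loop is its number of indices, and $\|\m\|$ is $n$ minus the number of loops.
An index is \emph{isolated} if its loop has size $1$, and $\m$ is \emph{trivial} if all indices are isolated.
A permutation $\sigma\in S_n$ gives the matching $\m_\sigma$ with pairs $\{\bar i,\sigma(i)\}$,
whose loops are the cycles of $\sigma$.

For $k\leq n$, we identify $\Mat_k$ with the set of matchings in $\Mat_n$ in which $k+1,\dots,n$ are isolated.
The \emph{type} of an element of $\Mat_k$ is the partition of $k$ formed by the sizes of its loops on $1,\dots,k$.
Its \emph{rooted type} is $(\rho;m)$, where $m$ is the size of the loop of $k$ and $\rho$ lists the other sizes.

An \emph{$i$-move} replaces $\m$ by $(j\ i)\m$, where $j\in\{1,\bar1,\dots,i-1,\overline{i-1}\}$.
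It is a \emph{cut}, a \emph{twist} or a \emph{join} according as the number of loops increases,
is unchanged or decreases. The $k$-moves preserve $\Mat_k$ and its complement.
The \emph{word} of $i$ is the list of the other indices of its loop, in the order in which we meet them
when we leave the vertex $i$ by its dashed edge.

\begin{lemma}\label{LemMoves}
Let $v_1\cdots v_{m-1}$ be the word of $i$. If $v_r<i$, one of the two $i$-moves attached to the index $v_r$ is a twist.
The other one is a cut, which closes $v_1\cdots v_r$ into a loop and leaves the word $v_{r+1}\cdots v_{m-1}$.
The two $i$-moves attached to an index of another loop are joins, and merge that loop with the loop of $i$.
\end{lemma}

\begin{proof}
Follow the loop from $i$. Let $x_r$ and $y_r$ be the vertices by which we enter and leave the solid edge of $v_r$,
and put $x_m=\bar i$. The transposition $(y_r\ i)$ replaces the pairs $\{i,x_1\}$ and $\{y_r,x_{r+1}\}$ by
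$\{y_r,x_1\}$ and $\{i,x_{r+1}\}$. This is the cut.
The transposition $(x_r\ i)$ reverses $v_1\cdots v_{r-1}$ and keeps a single loop.
Finally, reconnecting two dashed edges of different loops merges these loops.
\end{proof}

\subsection{Jucys-Murphy systems}
\begin{definition}
A \emph{local system} of size $n$ consists of the following data:
\begin{itemize}
\item a set $\Omega$ of \emph{states}, with a map $\pi:\Omega\to\Mat_n$ whose image contains all the $\m_\sigma$;
\item operators $X_1=0,X_2,\dots,X_n$ on real functions on $\Omega$, given by finite sums
\[X_i\xi(\omega)=\sum_{\omega'}w_i(\omega,\omega')\,\xi(\omega'),\]
where $w_i(\omega,\omega')=0$ unless $\pi(\omega')$ is obtained from $\pi(\omega)$ by an $i$-move.
\end{itemize}
\end{definition}

We say that $\omega$ is \emph{above} $\pi(\omega)$. The \emph{total weight} at $\omega$ of a set of $i$-moves
is the sum of the $w_i(\omega,\omega')$ over the states $\omega'$ above the resulting matchings.

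A function $f$ in $Z_k$ (resp.\ $\Zr_k$) defines a function $\widetilde f$ on $\Omega$: above $\Mat_k$, we
evaluate $f$ on the type (resp.\ rooted type), and elsewhere we put $0$. Note that
$\widetilde{\iota f}=\widetilde f$ and $\widetilde{\kappa f}=\widetilde f$.
The indicator $\e$ of the states above the trivial matching is equal to $\widetilde{\delta_k}$ for each $k$.
We evaluate polynomials in the \emph{monotone order}: $x_1^{d_1}\cdots x_k^{d_k}$ is sent to $X_k^{d_k}\cdots X_1^{d_1}$.

\begin{definition}
A local system is a \emph{Jucys-Murphy system} of parameter $\alpha$ if, for all $k\leq n$ and all symmetric functions $F$,
\[F(X_1,\dots,X_k)\,\e=\widetilde{a^F_k}.\]
\end{definition}

\subsection{The possible weights}
\begin{theorem}\label{ThmWeights}
A local system is a Jucys-Murphy system of parameter $\alpha$ if and only if
\begin{equation}\label{EqXL}
X_k\widetilde\varphi=\widetilde{L\varphi}\qquad\text{for all }k\leq n\text{ and }\varphi\in\Zr_k.
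\end{equation}
Explicitly, at each state above $\Mat_k$, of rooted type $(\rho;m)$, the total weights of the $k$-moves must be:
\begin{itemize}
\item $1$ for each cut;
\item $b(m-1)$ for the set of twists;
\item $\alpha q$ times the multiplicity of $q$ in $\rho$, for the set of joins with loops of size $q$.
\end{itemize}
\end{theorem}

\begin{proof}
The two formulations are equivalent by \eqref{EqL} and Lemma~\ref{LemMoves}.
If \eqref{EqXL} holds, induction on $k$ and Theorem~\ref{ThmInd} give
\[F(X_1,\dots,X_k)\,\e=\sum_jX_k^j\,\widetilde{\iota a^{F_j}_{k-1}}=\widetilde{\kappa a^F_k}=\widetilde{a^F_k}.\]

Conversely, consider a Jucys-Murphy system and fix $k$. Put $\Err\varphi=X_k\widetilde\varphi-\widetilde{L\varphi}$.
This function vanishes at the states which are not above $\Mat_k$. At the other ones,
\[\Err\varphi(\omega)=\sum_y\varepsilon_\omega(y)\,\varphi(y),\]
where $y$ runs over the rooted types reached from $\pi(\omega)$ by one $k$-move.
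Suppose that some $\varepsilon_\omega(y)$ is non-zero. Choose one for which the cost $e$ of the move is minimal
and, subject to this, for which the rooted type $(\rho;m)$ of $\omega$ has minimal $m$.

The hypothesis for $k-1$ and $k$ gives $G(X_k)\widetilde{a^G_{k-1}}=\widetilde{a^G_k}$.
Subtracting \eqref{EqIndG} and telescoping, we obtain
\[\sum_{j\geq1}\sum_{h=0}^{j-1}g_j\,\big(X_k^h\,\Err\,L^{j-1-h}\,\iota\,a^G_{k-1}\big)(\omega)=0.\]
Expand this as a sum over sequences of steps and take the component of degree $\|\rho\cup(m)\|+e$.
As in paragraph~\ref{SubsectSub}, it is given by the sequences of total cost $e$.
The step coming from $\Err$ has cost at least $e$, so its cost is $e$ and all the other steps are cuts.
If $h\geq1$, this step is taken at a state where the loop of $k$ has size less than $m$, so its coefficient is zero.
Only $h=0$ remains, and Theorem~\ref{ThmSub} gives
\begin{equation}\label{EqSyz}
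\sum_{(\rho';m')}\varepsilon_\omega(\rho';m')\,T_{\rho'}B_{m'}=0,
\qquad\text{where } B_s=\sum_{j\geq1}g_j\,[z^{s-1}]\,T(z)^{j-1}.
\end{equation}
Here the first sum runs over the rooted types reached by a move of cost $e$.

The polynomial $B_s-g_s$ involves only $g_1,\dots,g_{s-1}$, so the $B_s$ are algebraically independent.
Moreover $\sum_sB_sz^s=z(G(T)-1)/T=1-z/T$. Hence $T_r$ is the sum of the products
$B_{s_1}B_{s_2}\cdots$ over the compositions $(s_1,s_2,\dots)$ of $r-1$. We distinguish three cases.
\begin{description}
\item[``cut''] Dividing \eqref{EqSyz} by $T_\rho$, we get a relation $\sum_{r=1}^{m-1}\varepsilon_rT_rB_{m-r}=0$.
The monomial $B_1^{m-1}$ occurs only for $r=m-1$, so $\varepsilon_{m-1}=0$.
For $2\leq s\leq m-1$, the monomial $B_sB_1^{m-1-s}$ occurs for $r=m-s$ and otherwise only for $r=m-1$.
So $\varepsilon_{m-s}=0$.
\item[``twist''] The sum has a single term, whose coefficient must vanish.
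\item[``join''] Dividing by $T_\rho$, we get a relation $\sum_q\varepsilon_qB_{m+q}/T_q=0$, over the distinct parts $q$ of $\rho$.
If $q$ is the largest part with $\varepsilon_q\neq0$, the variable $B_{m+q}$ occurs in only one non-zero term, which is impossible.
\end{description}
In each case, we contradict the choice of $\omega$.
\end{proof}

\begin{example}\label{ExCharge}
Take $\Omega=\Mat_n$. For each matching, choose a sign on each vertex so that the two ends of every edge,
solid or dashed, have opposite signs. There are two choices per loop.
Give to the move $\m\to(j\ i)\m$ the weight $1$ if $i$ and $j$ have the same sign in $\m$, and the weight $b$ otherwise.
By the proof of Lemma~\ref{LemMoves}, cuts have weight $1$ and twists have weight $b$.
The two joins attached to an index have weights $1$ and $b$.
We thus have a Jucys-Murphy system for every $\alpha$, whatever the choice of signs.

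For one particular choice, the $X_i$ are the operators $\mathcal J_i$ of Coulter and Do
\cite[Definitions 4.1 and 5.1]{CoDo}, whose vertices $2i-1$ and $2i$ are our $i$ and $\bar i$.
The weights are in the spirit of the measures of non-orientability of La~Croix \cite{LaCroix}.
\end{example}

\begin{corollary}
Fix signs as above, a matching $\m$ of type $\mu$ and a partition $\nu$.
Consider the sequences of moves from $\m$ to the trivial matching which consist of $d_n$ $n$-moves,
then $d_{n-1}$ $(n-1)$-moves, and so on, where the non-zero $d_i$ form a rearrangement of $\nu$.
Then $a^{m_\nu}_\mu$ is the sum of their weights, each of which is a power of $b$.
\end{corollary}

The positivity in $b$ is known from \cite{CD}, and the sum over all $\nu$ of a given size is treated in \cite{BCD,CoDo}.

\section{Is there a commutative deformation?}\label{SectComm}

\subsection{Three values of the parameter}
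We call a system \emph{commutative} if $X_{i_1}\cdots X_{i_r}\e$ never depends on the order of the factors.
This only asks the $X_i$ to commute on the space that they generate from $\e$.

\begin{theorem}\label{ThmThree}
Let $n\geq6$ and $\alpha>0$.
\begin{enumerate}
\item There is a commutative Jucys-Murphy system of size $n$ and parameter $\alpha$
if and only if $\alpha\in\{1/2,1,2\}$.
\item There is one with $\Omega=\Mat_n$ and $\pi$ the identity if and only if $\alpha\in\{1/2,2\}$.
\end{enumerate}
\end{theorem}

We first construct the three systems, using Theorem~\ref{ThmWeights}.
\begin{itemize}
\item For $\alpha=1$, take $\Omega=S_n$, $\pi(\sigma)=\m_\sigma$, and let $X_i$ be the left multiplication by $J_i$.
\item For $\alpha=2$, take $\Omega=\Mat_n$ and give the weight $1$ to all moves.
The $X_i$ are the odd-indexed Jucys-Murphy elements of $S_{2n}$, so they commute.
\item For $\alpha=1/2$, take $\Omega=\Mat_n$ and give the weights $1$, $-1/2$ and $1/4$ to cuts, twists and joins.
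We get $-\frac12N^{-1}X_iN$, where $X_i$ is the operator of the case $\alpha=2$ and $N$ is the multiplication
by $(-2)^{-\|\m\|}$. So these operators commute as well.
\end{itemize}
In the next two paragraphs, we show that there is no other case.
The obstruction is that $X_2$ satisfies a quadratic equation on $\e$, which commutativity would propagate to $X_6^3X_4^2\e$.

\subsection{A test function}
Consider the six matchings of $\Mat_6$ which contain the pairs
\[\{\bar2,4\},\quad\{\bar4,6\},\quad\{\bar3,5\},\]
and which match the vertices $1,\bar1,2$ with $3,\bar5,\bar6$ in some order.
We split the states above them into three sets, according to the partner of the vertex $2$.
\[
\begin{array}{c|c|c|c}
\text{set}&\text{partner of }2&\text{loops}&\text{word of }6\\ \hline
\Omega_0&\bar6&\{2,4,6\},\ \{1,3,5\}&4\,2\\
\Omega_1&\bar5&\{1,2,3,4,5,6\}&4\,2\,5\,3\,1\\
\Omega_2&3&\{1,2,3,4,5,6\}&4\,2\,3\,5\,1
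\end{array}
\]
The $2$-moves are $(1\ 2)$ and $(\bar1\ 2)$. From each of the three sets, one of them leads to each of the two other sets.
The moves from $\Omega_0$ are joins, those to $\Omega_0$ are cuts, and those between $\Omega_1$ and $\Omega_2$ are twists.
The set $\Omega_1$ is not empty, since it contains the states above $\m_\sigma$ for the cycle $\sigma=(1\,3\,5\,2\,4\,6)$.

\begin{lemma}\label{LemTest}
In any Jucys-Murphy system of size $n\geq6$, the function $\zeta=X_6^3X_4^2\e$ is equal to $0$ on $\Omega_0\cup\Omega_1$
and to $1$ on $\Omega_2$.
\end{lemma}

\begin{proof}
The function $\eta=X_4^2\e$ vanishes above $\m$ unless $\m\in\Mat_4$ and $\|\m\|\leq2$.
If $\|\m\|=2$, the two moves leading to the trivial matching must be cuts.
By Lemma~\ref{LemMoves} and Theorem~\ref{ThmWeights}, the value of $\eta$ above such an $\m\in\Mat_4$ is $1$
if the loop of $4$ has size $3$, and $0$ otherwise.

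On $\Omega_1\cup\Omega_2$, we have $\|\m\|=5$. The three $6$-moves must therefore be cuts,
each of total weight $1$, and they must isolate $6$. They split the word of $6$ into three consecutive blocks.
So $\zeta$ counts the splittings into two single letters and one block of three letters containing $4$ but not $5$.
There is none for $4\,2\,5\,3\,1$, and there is exactly one for $4\,2\,3\,5\,1$.

On $\Omega_0$, we have $\|\m\|=4$. After three moves including a join, $\|\m\|$ is at least $3$.
After three $6$-moves with no join, the loop $\{1,3,5\}$ is unchanged, so the matching is not in $\Mat_4$.
In both cases $\eta$ vanishes.
\end{proof}

\subsection{End of the proof}
Consider a commutative Jucys-Murphy system of size $n\geq6$, and put
\[Q(x)=x^2-bx-\alpha=(x-\alpha)(x+1).\]
By Example~\ref{ExTwo} and Theorem~\ref{ThmWeights}, we have $Q(X_2)\e=0$.
By commutativity, $Q(X_2)$ vanishes on all the functions $X_{i_1}\cdots X_{i_r}\e$.

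Theorem~\ref{ThmWeights} gives the weights of $X_2$ only above $\Mat_2$. Commutativity extends them as follows.

\begin{lemma}\label{LemXTwo}
Let $\omega$ be above $\Mat_6$. If $1$ and $2$ lie in different loops, the two $2$-moves together have total weight $\alpha$.
Otherwise, the cut has total weight $1$ and the twist has total weight $b$.
\end{lemma}

\begin{proof}
By \eqref{EqJucys}, the function $\xi_z=(1+zX_6)\cdots(1+zX_2)\e$ is equal to $z^{\|\m\|}$ above each $\m\in\Mat_6$.
Since the factor $1+zX_2$ may be moved to the left, we get
\[(X_2-\alpha)\,\xi_1=0,\qquad(X_2+1)\,\xi_{-1/\alpha}=0.\]
The first equation says that the weights at $\omega$ add up to $\alpha$.
If $1$ and $2$ are in the same loop, let $s$ and $t$ be the total weights of the cut and of the twist.
The equations read $s+t=\alpha$ and $-\alpha s+t=-1$. Hence $s=1$ and $t=b$.
\end{proof}

For $\omega\in\Omega_0$, let $\gamma(\omega)$ be the total weight of the $2$-move towards $\Omega_2$.
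The move towards $\Omega_1$ then has total weight $\alpha-\gamma(\omega)$.
For $\omega\in\Omega_1\cup\Omega_2$, put
\[\bar\gamma(\omega)=\sum_{\omega'\in\Omega_0}w_2(\omega,\omega')\,\gamma(\omega').\]
Lemmas~\ref{LemTest} and~\ref{LemXTwo} give the following values.
\begin{equation}\label{EqTable}
\begin{array}{c|c|c|c|c}
&\zeta&X_2\zeta&X_2^2\zeta&Q(X_2)\zeta\\ \hline
\Omega_0&0&\gamma&b(\alpha-\gamma)&b(\alpha-2\gamma)\\
\Omega_1&0&b&\bar\gamma&\bar\gamma-b^2\\
\Omega_2&1&0&\bar\gamma+b^2&\bar\gamma+b^2-\alpha
\end{array}
\end{equation}
The last column must vanish.

Suppose that $\alpha\neq1$, that is $b\neq0$. The first row shows that $\gamma=\alpha/2$ everywhere on $\Omega_0$.
As the cut has total weight $1$, it follows that $\bar\gamma=\alpha/2$.
Since $\Omega_1$ is not empty, the second row gives
\[\alpha=2b^2,\qquad\text{that is}\qquad(\alpha-2)(2\alpha-1)=0.\]
This proves the first statement of Theorem~\ref{ThmThree}.

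Suppose now that $\Omega=\Mat_n$, with $\alpha$ arbitrary, and fix $\m_0\in\Omega_0$.
The two $2$-moves from $\m_0$ lead to matchings $\m_1\in\Omega_1$ and $\m_2\in\Omega_2$, and the cut from either of them
leads back to $\m_0$. Thus $\bar\gamma(\m_1)=\bar\gamma(\m_2)=\gamma(\m_0)$.
The last two rows give $b^2=\gamma(\m_0)=\alpha-b^2$. So $\alpha=2b^2$ again, and the value $\alpha=1$ is excluded.
This proves the second statement. \qed

\subsection{On a conjecture of Coulter and Do}\label{SubsectCoDo}
Let $\mathcal X(n)$ be the space generated from $\e$ by the operators $\mathcal J_i$.
Coulter and Do \cite[Section 5]{CoDo} conjectured that the $\mathcal J_i$ commute on $\mathcal X(n)$, and that they are
diagonal in a basis indexed by standard tableaux. Both statements are false.

\begin{corollary}\label{CorCoDo}
Let $n\geq6$, and let $b$ be an indeterminate or a complex number different from $1$.
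For any choice of signs in Example~\ref{ExCharge}, one has
\[(X_2^2-bX_2-\alpha)\,X_6^3X_4^2\,\e\ \neq\ 0\ =\ X_6^3X_4^2\,(X_2^2-bX_2-\alpha)\,\e.\]
In particular, the operators $\mathcal J_i$ do not commute on $\mathcal X(n)$.
\end{corollary}

\begin{proof}
The equality $Q(X_2)\e=0$ and Lemma~\ref{LemTest} are polynomial identities in $b$, so they hold for every $b$.
The conclusion of Lemma~\ref{LemXTwo} holds by construction. Hence the table \eqref{EqTable} applies.
Here $\gamma(\m_0)$ is $1$ or $b$. Up to sign and order, the values of $Q(X_2)\zeta$ at $\m_1$ and $\m_2$ are
therefore $1-b^2$ and $b-b^2$. They vanish together only for $b=1$.
\end{proof}

\begin{remark}
The case $b=0$ does not contradict the commutativity of the usual elements $J_i$, because $\mathcal X(n)$
also involves matchings which are not of the form $\m_\sigma$.
\end{remark}

\begin{remark}
By the computer verification in \cite{CoDo}, the $\mathcal J_i$ do commute on $\mathcal X(n)$ for $n\leq5$.
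This verification, which we use nowhere else, shows that the bound $n\geq6$ is optimal in
Theorem~\ref{ThmThree} and Corollary~\ref{CorCoDo}.
\end{remark}

The conjecture also contains summation formulas and a link with the Laplace-Beltrami operator. These survive.
For $\mu\nearrow\lambda$, let $\Pi_{\mu\lambda}$ be the Lagrange polynomial, with nodes the contents of the
boxes which can be added to $\mu$, that takes the value $1$ at $c(\lambda/\mu)$.
To a standard tableau $\mathsf S=(\emptyset=\lambda^0\nearrow\dots\nearrow\lambda^k)$, we attach, by the recursion of \cite{CoDo}, the function
\[\mathfrak w_{\mathsf S}=\Pi_{\lambda^{k-1}\lambda^k}(X_k)\cdots\Pi_{\lambda^0\lambda^1}(X_1)\,\e.\]

\begin{proposition}\label{PropSurvive}
In any Jucys-Murphy system of size $n$:
\begin{enumerate}
\item if $\mathsf S$ has $k<n$ boxes, $\mathfrak w_{\mathsf S}$ is the sum of the $\mathfrak w_{\mathsf S'}$ over the
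tableaux $\mathsf S'$ obtained by adding a box to $\mathsf S$;
\item if $|\lambda|\leq n$, the sum of the $\mathfrak w_{\mathsf S}$ over the tableaux of shape $\lambda$ is $\widetilde{E_\lambda}$.
\end{enumerate}
For the systems of Example~\ref{ExCharge}, one also has $(X_1+\dots+X_n)\widetilde f=\widetilde{Df}$ for all $f\in Z_n$.
\end{proposition}

\begin{proof}
The first statement is the identity $\sum_\lambda\Pi_{\mu\lambda}=1$.
For the second one, let $k=|\lambda|$. By induction on $k$, \eqref{EqXL} and Proposition~\ref{PropSpec}, the sum is
\[\sum_{\mu\nearrow\lambda}\Pi_{\mu\lambda}(X_k)\,\widetilde{\iota E_\mu}
=\sum_{\mu\nearrow\lambda}\widetilde{\psi_{\mu\lambda}}=\widetilde{E_\lambda}.\]
Finally, in $X_1+\dots+X_n$, two indices in different loops contribute joins of total weight $\alpha$.
Two indices at distance $r$ in a loop of size $m$ contribute a twist of weight $b$ and a cut into sizes $r$ and $m-r$.
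Summing over the pairs of indices gives \eqref{EqD}.
\end{proof}

\subsection{What remains open}
The values $1/2$, $1$ and $2$ are those of the quaternionic, complex and real zonal polynomials.
Theorem~\ref{ThmThree} shows that, for sums of transpositions, the order of the factors matters at all other values.
A related dependence on the order in which edges are erased is known for weights on maps \cite{DFS}.

The strongest expected combinatorial statement on the functions $\theta_\mu$ is the Matching-Jack conjecture of
I.~Goulden and D.~Jackson \cite{GJ}: the coefficients of $\theta_\mu\theta_\nu$ in the basis $(\theta_\pi)$
should be polynomials in $b$ with non-negative integer coefficients (see \cite{Mozgovoy} for recent work).
We neither prove nor disprove it. Our result shows that, for general $\alpha$, it cannot be reached through
commuting weighted sums of transpositions.

\end{document}
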